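\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}

\title{A short proof of the multiplicative irreducibility of shifted multiplicative subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Yip, and Yoo proved that if $G$ is a proper subgroup of $\F_p^*$ and $\lambda\in G$, then $(G-\lambda)\setminus\{0\}$ is not a product $AB$ with $|A|,|B|\ge2$. We give a self-contained proof of about one page. A single coefficient of a Hanson--Petridis polynomial relates the sum of $A$ to the sum of $B^{-1}$. Multiplying this relation by the one with $A$ and $B$ exchanged gives $(|A|-1)(|B|-1)=0$. We also reprove their theorem on ratio sets, without Stepanov's method.
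\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime and $K^*$ is the multiplicative group of a field $K$. For $A,B\subseteq K^*$ we write $AB=\{ab:a\in A,\ b\in B\}$, $B^{-1}=\{b^{-1}:b\in B\}$, and $A/B=AB^{-1}$. The sum of the elements of a finite set $S\subseteq K$ is denoted by $\sigma(S)$, and $\mathcal R_p$ is the group of nonzero squares in $\F_p$.

A set defined by multiplication is not expected to split additively. S\'ark\"ozy \cite{S12} conjectured that, for large $p$, the group $\mathcal R_p$ is not a sum of two sets with at least two elements each. Hanson and Petridis \cite{HP} proved this for almost all primes by Stepanov's method \cite{S69}, and Kalmynin \cite{Kal} settled the conjecture. Rudnev and Tyrrell \cite{RT} then classified the additive decompositions of all proper subgroups of $\F_p^*$, and Cochrane, Yip, and Yoo \cite{CYY} streamlined the proof.

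This paper concerns the multiplicative counterpart.

\begin{conjecture}[S\'ark\"ozy \cite{S14}]\label{conj}
If $p$ is sufficiently large and $\lambda\in\F_p^*$, then every factorization $(\mathcal R_p-\lambda)\setminus\{0\}=AB$ has $|A|=1$ or $|B|=1$.
\end{conjecture}

Kim, Yip, and Yoo \cite{KYY} adapted the polynomial of Hanson and Petridis to product sets and obtained partial results. In \cite{KYY26} they settled the case in which the shift lies in the subgroup, for subgroups of every index. Our main purpose is to give a short proof of this theorem.

\begin{theorem}[{\cite[Theorem 1.10]{KYY26}}]\label{thm:product}
Let $p$ be an odd prime, let $G$ be a proper subgroup of $\F_p^*$, and let $\lambda\in G$. If $A,B\subseteq\F_p^*$ and $|A|,|B|\ge2$, then
\[
AB\ne(G-\lambda)\setminus\{0\}.
\]
\end{theorem}

The statement can fail when $G=\F_p^*$ or $\lambda\notin G$; examples are given in \cite{KYY26}. We prove nothing about $\lambda\notin G$, where Yoo \cite{Yoo} has treated an extremal case.

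The proof in \cite{KYY26} starts from the complete factorization of an auxiliary polynomial. It then computes two derivatives of the polynomial at every $b\in B$, evaluates them through an inverse Vandermonde matrix and a partial fraction identity, and takes a weighted sum over $b$ of the resulting relations. Rudnev and Tyrrell \cite[Section 3]{RT} remarked that these relations can also be reached by a change of variables.

We keep the factorization, which we prove from scratch, and dispense with the rest. Take $\lambda=1$, $n=|A|$, and $m=|B|$. One coefficient at the origin, and its counterpart with $A$ and $B$ exchanged, give
\[
m\,\sigma(A)=-(n+1)\,\sigma(B^{-1}),\qquad n\,\sigma(B)=-(m+1)\,\sigma(A^{-1}).
\]
The four sums are unknown, but $\sigma(A)\sigma(B)$ and $\sigma(A^{-1})\sigma(B^{-1})$ depend only on $G$. Multiplying the two equations therefore finishes the proof.

Each of these equations is a version of Kalmynin's Relation~X \cite{Kal}. The same coefficient comparison, for a reversed polynomial, gives the first-order reciprocal transfer identity of \cite[Section 3]{RT}. The additive proofs in \cite{RT,CYY} also exchange the two sets. To our knowledge, the new point is that the relation is needed only at the origin, provided that it is multiplied by its mirror image.

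The second theorem of \cite{KYY26} extends a result of Shkredov \cite{Sh20} on small subgroups.

\begin{theorem}[{\cite[Theorem 1.11]{KYY26}}]\label{thm:ratio}
Let $p$ be an odd prime, let $G$ be a proper subgroup of $\F_p^*$ with $|G|\ge3$, and let $\xi,\mu\in\F_p^*$. Then neither of the sets
\[
(\xi G+\mu)\setminus\{0\},\qquad \bigl((\xi G\cup\{0\})+\mu\bigr)\setminus\{0\}
\]
has the form $A/A$ with $A\subseteq\F_p^*$.
\end{theorem}

Our proof uses only that $A/A$ contains $1$ and is closed under inversion. In \cite{KYY26} this symmetry is used geometrically over $\C$, while the proof over $\F_p$ relies on Stepanov's method.

Finally, the arguments work in other fields.

\begin{theorem}\label{thm:fields}
Let $K$ be a field and let $G$ be a subgroup of $K^*$ of finite order $d$.
\begin{enumerate}
\item The conclusion of Theorem~\ref{thm:product} holds in $K$, for every $\lambda\in G$, if $K$ has characteristic $0$, or characteristic $p$ with $d\le p-\sqrt p$.
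\item For $d\ge3$, the conclusion of Theorem~\ref{thm:ratio} holds in $K$, for all $\xi,\mu\in K^*$, if $K$ has characteristic $0$, or characteristic $p$ with $d\le p-3$.
\end{enumerate}
\end{theorem}

This contains the theorem on complex roots of unity \cite[Theorem 1.12]{KYY26}, as well as the extension to finite fields with $d\le p-2\sqrt p$ indicated in the introduction of that paper.

\subsection*{Organization of the paper}
Sections~\ref{sec:lemma} and~\ref{sec:product} contain the whole proof of Theorem~\ref{thm:product}. Section~\ref{sec:ratio}, which is independent of them, proves Theorem~\ref{thm:ratio}. Section~\ref{sec:fields} proves Theorem~\ref{thm:fields}. No proof depends on a cited result.

\section{One coefficient of a Hanson--Petridis polynomial}\label{sec:lemma}

Up to a scalar, the polynomial $f$ below is that of \cite[Section 4.1]{KYY}, and its factorization appears in \cite[Section 2]{KYY26}. We define it by division with remainder, so that no interpolation weights have to be computed.

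\begin{lemma}\label{lem}
Let $K$ be a field and let $G$ be a subgroup of $K^*$ of order $d\ge2$. Let $A,B\subseteq K^*$ be finite sets of sizes $n,m$ with $AB+1\subseteq G$ and $mn\ge d-1$. Assume that the integers $1,2,\dots,d+n-1$ are nonzero in $K$. Then $mn=d-1$ and
\[
m\,\sigma(A)=-(n+1)\,\sigma(B^{-1}).
\]
\end{lemma}

\begin{proof}
For $h\in K[t]$, let $L(h)$ be the coefficient of $t^n$ in the remainder of $h$ on division by
\[
t\prod_{a\in A}(t-a)=t^{n+1}-\sigma(A)t^n+\cdots.
\]
The map $L$ is linear, and $L(h)$ depends only on the values of $h$ on $A\cup\{0\}$. Moreover,
\[
L(h)=0\ \text{ if }\deg h<n,\qquad L(t^n)=1,\qquad L(t^{n+1})=\sigma(A).
\]
Put $N=d+n-1$, and apply $L$ to $(1+tx)^N$, treating $x$ as a constant. We obtain
\begin{equation}\label{eq:f}
f(x)=\sum_{k=0}^N\binom Nk L(t^k)x^k=\binom Nn x^n\Bigl(1+\frac{d-1}{n+1}\,\sigma(A)\,x+\cdots\Bigr).
\end{equation}
This polynomial is nonzero, since $\binom Nn\ne0$ in $K$.

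Let $b\in B$ and $0\le j<n$. Writing $1+tx=(1+tb)+t(x-b)$, we see that the coefficient of $(x-b)^j$ in $f$ is
\[
\binom Nj L\bigl(t^j(1+tb)^{N-j}\bigr)=\binom Nj L\bigl(t^j(1+tb)^{n-1-j}\bigr)=0.
\]
The first equality holds because $(1+tb)^d=1$ for all $t\in A\cup\{0\}$, and the second because the last polynomial has degree $n-1$.

Thus $f$ vanishes to order at least $n$ at each of the $m+1$ points of $B\cup\{0\}$. Since $\deg f\le d-1+n\le(m+1)n$, we conclude that $mn=d-1$ and
\[
f(x)=\binom Nn x^n\prod_{b\in B}\Bigl(1-\frac xb\Bigr)^n.
\]
Comparing the coefficient of $x^{n+1}$ with \eqref{eq:f} gives $\frac{mn}{n+1}\sigma(A)=-n\,\sigma(B^{-1})$, and we cancel $n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:product}}\label{sec:product}

Suppose that $AB=(G-\lambda)\setminus\{0\}$, and put $n=|A|\ge2$, $m=|B|\ge2$, and $d=|G|$. Replacing $B$ by $\lambda^{-1}B$, we may take $\lambda=1$. As $|AB|=d-1$, we have $m,n\le d-1\le mn$. As $G$ is proper, we have $2d<p$. So Lemma~\ref{lem} applies to both $(A,B)$ and $(B,A)$. It gives $mn=d-1$ and
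\begin{equation}\label{eq:two}
m\,\sigma(A)=-(n+1)\,\sigma(B^{-1}),\qquad n\,\sigma(B)=-(m+1)\,\sigma(A^{-1}).
\end{equation}

Since $mn=|AB|$, the products $ab$ take each value $g-1$, with $g\in G\setminus\{1\}$, exactly once. Hence
\[
\sigma(A)\sigma(B)=\sum_{g\ne1}(g-1)=-d,\qquad
\sigma(A^{-1})\sigma(B^{-1})=\sum_{g\ne1}\frac1{g-1}=-\frac{d-1}2.
\]
For the first sum we used $\sigma(G)=0$, and for the second $\frac1{g-1}+\frac1{g^{-1}-1}=-1$.

Multiplying the two equations in \eqref{eq:two} now yields
\[
mnd=(m+1)(n+1)\,\frac{d-1}2.
\]
Cancel $mn=d-1$ to get $2(mn+1)=(m+1)(n+1)$, that is, $(m-1)(n-1)=0$ in $\F_p$. This is impossible, because $2\le m,n<p$. \qed

\section{Proof of Theorem~\ref{thm:ratio}}\label{sec:ratio}

Let $d=|G|\ge3$, so that $p>2d>d+2$. Suppose that one of the two sets, say $X$, equals $A/A$. Then $1\in X$ and $X^{-1}=X$. So $Q(x)=\prod_{s\in X}(x-s)$ is the product of $x-1$, possibly $x+1$, and quadratics of the form $x^2-(s+s^{-1})x+1$. It follows that $x^{|X|}Q(1/x)=-Q(x)$.

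Put $\delta=0$ if $X$ is the first set and $\delta=1$ if it is the second. Let $e=d+\delta$ and
\[
R(x)=(x-\mu)^e-\xi^d(x-\mu)^\delta=\sum_k r_kx^k.
\]
The roots of $R$ are simple, and the nonzero ones form $X$. Thus $R=x^\varepsilon Q$ with $\varepsilon\in\{0,1\}$, and
\begin{equation}\label{eq:sym}
r_k=-r_{e+\varepsilon-k}\qquad(0\le k\le e+\varepsilon).
\end{equation}
On the other hand, the binomial theorem gives
\begin{equation}\label{eq:binom}
r_k=\binom ek(-\mu)^{e-k}\ne0\qquad(\delta<k\le e).
\end{equation}

If $e+\varepsilon$ were even, these two statements would conflict at $k=(e+\varepsilon)/2\ge2$. So $e+\varepsilon=2h+1$ for an integer $h$, and $h>\delta$ because $d\ge3$. By \eqref{eq:binom}, the equation $r_h=-r_{h+1}$ says that
\[
\mu=\frac{e-h}{h+1}.
\]

\smallskip\noindent\textbf{Case 1: $\varepsilon=0$.}
Then $e=2h+1$ and $\mu=1$, so $r_0=-1-(-1)^\delta\xi^d$. But $r_0=-r_e=-1$ by \eqref{eq:sym}, which forces $\xi=0$, a contradiction.

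\smallskip\noindent\textbf{Case 2: $\varepsilon=1$.}
Then $e=2h$, $h\ge2$, and $\mu=h/(h+1)$. If $h-1>\delta$, the equation $r_{h-1}=-r_{h+2}$ says that $\mu^3=(h-1)/(h+2)$. Therefore
\[
0=h^3(h+2)-(h-1)(h+1)^3=2h+1
\]
in $\F_p$, which is impossible since $2h+1\le d+2<p$.

Otherwise $h=2$ and $\delta=1$, so $d=3$ and $\mu=2/3$. From $R(0)=0$ we get $\xi^3=-\mu^3$, and hence $r_1=-4\mu^3-\xi^3=-8/9$. This contradicts $r_1=-r_4=-1$. \qed

\section{Other fields}\label{sec:fields}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
The only property of the field used in Section~\ref{sec:ratio} is that $1,\dots,d+2$ are nonzero in it. This proves (2). Likewise, Section~\ref{sec:product} uses only that $1,\dots,2d$ are nonzero, which proves (1) in characteristic $0$.

It remains to prove (1) in characteristic $p$ with $d\le p-\sqrt p$. Here the lemma may be available only for the smaller factor, so we return to the summation over $B$ from \cite[Section 4]{KYY26}. We obtain its terms by a change of variables, as suggested in \cite[Section 3]{RT}.

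Suppose that $AB=(G-1)\setminus\{0\}$ with $2\le n=|A|\le m=|B|$. Then $m\le d-1\le mn$. We have $n\le p-d$: otherwise Lemma~\ref{lem}, applied to $B$ and a subset of $A$ of size $p-d$, would give $d-1=(p-d)m\ge(p-d)^2\ge p$. So the lemma applies to $(A,B)$, and $mn=d-1$.

Let $V=B\cup\{0\}$ and $b\in B$. The sets
\[
\Bigl\{\frac a{1+ab}:a\in A\Bigr\},\qquad \bigl\{v-b:v\in V\setminus\{b\}\bigr\}
\]
lie in $K^*$ and have sizes $n$ and $m$. They satisfy the hypotheses of the lemma, since
\[
1+\frac{a(v-b)}{1+ab}=\frac{1+av}{1+ab}\in G.
\]
Hence
\[
m\sum_{a\in A}\frac{ab}{1+ab}=(n+1)\sum_{v\in V\setminus\{b\}}\frac b{b-v}.
\]
Sum this over $b\in B$. The left side becomes $m\sum_{g\in G\setminus\{1\}}(1-g^{-1})=md$. On the right, each two-element subset of $V$ contributes $n+1$, for a total of $(n+1)\binom{m+1}2$. Thus $2(mn+1)=(m+1)(n+1)$ in $K$, which is impossible as before.
\end{proof}

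\end{document}
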